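\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\link}{\operatorname{link}}
\newcommand{\PStab}{\operatorname{PStab}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\title[Acylindrical hyperbolicity in graph products]
{A short proof of acylindrical hyperbolicity in graph products of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Paolini and Rabideau proved that, over an irreducible graph with at least two
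vertices and a finite star base, a subgroup of a graph product lying in no
proper parabolic subgroup is virtually cyclic or acylindrically hyperbolic.
We give a short proof of this theorem. It uses only the canonical retractions,
elementary geometry of trees, and Osin's WPD criterion. In particular, it
needs no normal forms, no parabolic closures, and no elements of large
essential support. The theorem of Minasyan and Osin for finite graphs is
reproved along the way. We also give a short proof that the finite star base
condition is necessary for vertex-full subgroups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Graph products go back to Green's thesis \cite{Green1990}. The data are a
simplicial graph $\Gamma$, whose vertex set $V$ may have any cardinality, and
non-trivial groups $\cG=(G_v)_{v\in V}$. The graph product $G=\Gamma\cG$ is the
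largest quotient of the free product of the $G_v$ in which the groups at
adjacent vertices commute. For $S\subseteq V$ put
$G_S=\langle G_v:v\in S\rangle$. The conjugates of the groups $G_S$ are called
\emph{parabolic}, and $H\leq G$ is \emph{parabolically full} if the only
parabolic subgroup containing it is $G$.

Write $N(v)$ for the set of neighbors of $v$, and $N^*(v)=N(v)\cup\{v\}$. The
graph $\Gamma$ is \emph{irreducible} if its complement $\Gamma^{\mathrm c}$ is
connected. A set $A\subseteq V$ is a \emph{star base} if
$\bigcap_{a\in A}N^*(a)=\bigcap_{v\in V}N^*(v)$.

\subsection{Acylindrical hyperbolicity}

Our purpose is to give a simpler proof of the following theorem of Paolini and
Rabideau \cite[Theorem~1.1]{PR2026}. For finite graphs, where $V$ itself is a
finite star base, it is due to Minasyan and Osin
\cite[Theorem~2.12]{MO2015}.

\begin{theorem}\label{thm:intro-ah}
Let $\Gamma$ be an irreducible graph which has at least two vertices and a
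finite star base, and let $G=\Gamma\cG$ be a graph product of non-trivial
groups. Then every parabolically full subgroup of $G$ is virtually cyclic or
acylindrically hyperbolic.
\end{theorem}

This follows from Theorem~\ref{thm:main}. Each vertex $v$ determines a
splitting of $G$ with Bass--Serre tree $T_v$. As in \cite{MO2015,PR2026}, the
aim is to find in the given subgroup $H$ a loxodromic element whose axis, in
one of these trees, contains a segment with trivial pointwise stabilizer.

The proof in \cite{PR2026} reaches this aim through an element of large
essential support. It first characterizes parabolic fullness by the parabolic
closures of finite subsets, using results of Antol\'{\i}n--Minasyan
\cite{AM2015} and Genevois--Martin \cite{GM2019}. It then obtains the element
from \cite[Theorem~6.16]{MO2015}, applied in a graph product over a finite
subgraph. Finally, it follows the syllables of a high power of this element
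through a reduction procedure, and applies a formula for intersections of
parabolic subgroups.

All three steps can be dispensed with. We lengthen a segment $I$ of an axis in
one tree, and use the other trees to measure its pointwise stabilizer $P$.
Suppose that $P$ fixes an edge of $T_v$ and that $w$ is not adjacent to $v$.
Then $P$ fixes a vertex $z$ of $T_w$. An elementary lemma on trees provides
$k\in H$ such that $kz\neq z$ and $I\cup kI$ still lies on an axis. The
pointwise stabilizer of $I\cup kI$ fixes both $z$ and $kz$, and hence an edge
of $T_w$. After a walk in $\Gamma^{\mathrm c}$ through a finite star base $A$,
the stabilizer fixes an edge of $T_a$ for all $a\in A$, and the retractions
show that it is trivial.

For completeness we also reprove the companion result
\cite[Theorem~1.2]{PR2026}. A subgroup $H\leq G$ is \emph{vertex-full} if
$H\cap G_v\neq1$ for all $v\in V$.

\begin{theorem}\label{thm:intro-vf}
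Let $\Gamma$ be irreducible with at least two vertices, and let
$H\leq\Gamma\cG$ be vertex-full. Then $\Gamma$ has a finite star base if and
only if $H$ is virtually cyclic or acylindrically hyperbolic. If $H$ is
virtually cyclic, then $|V|=2$ and both groups $H\cap G_v$ have order two.
\end{theorem}

Taking $H=G$, we see that such a graph product is acylindrically hyperbolic
precisely when $\Gamma$ has a finite star base and $G$ is not infinite
dihedral. The results of \cite{PR2026} on automorphism groups are independent
of these theorems and are not treated here.

Several of our ingredients come from earlier work. The use of the trees $T_v$
with the WPD condition follows \cite{MO2015}, and the walk through a star base
is taken from \cite{PR2026}. Charney, Martin and Morris-Wright
\cite[proof of Theorem~A]{CMM2024} shrink the stabilizer of a segment by
adjoining a translate of the segment. They work with a whole Artin group,
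assume that certain intersections are parabolic, and conclude by a bound on
chains of parabolic subgroups; over an infinite graph there is no such bound.
Our Lemma~\ref{lem:extension} is a variant of a lemma of Guirardel
\cite[Lemma~1.3]{Guirardel2005} on generating a group by loxodromic elements
whose axes share a segment. For finite graphs, Fioravanti and Kerr
\cite{FK2024} use all the trees $T_v$ to construct elements of large essential
support effectively. What is new here is the induction described above, which
applies directly to subgroups and to infinite graphs, and which makes such
elements unnecessary.

\subsection{Organization of the paper}

Section~\ref{sec:preliminaries} sets up the trees $T_v$ and recalls what we
need about loxodromic elements. Section~\ref{sec:ah} proves two lemmas on
groups acting on trees, then Theorem~\ref{thm:intro-ah}, and finally
Theorem~\ref{thm:intro-vf}.

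\section{Preliminaries}\label{sec:preliminaries}

\subsection{Graphs and finite star bases}

From now on $\Gamma$ is irreducible and $|V|\geq2$. Thus $N^*(v)\neq V$ for
every $v$, and $A$ is a star base exactly when
$\bigcap_{a\in A}N^*(a)=\varnothing$. We write
$\link(A)=\bigcap_{a\in A}N(a)$, so a star base has empty link.

\subsection{Graph products and their trees}

For $S\subseteq V$, killing the vertex groups outside $S$ defines a retraction
$\rho_S\colon G\to G_S$, and $\rho_S(G_U)=G_{S\cap U}$ for all $U\subseteq V$.
The retractions show that $G_S$ is the graph product over the subgraph induced
on $S$, and that $G_S\cap G_v=1$ for $v\notin S$. In particular $G_S\neq G$
when $S\neq V$.

For $v\in V$, the sets $V\setminus\{v\}$ and $N^*(v)$ cover $V$ and meet in
$N(v)$, and each edge of $\Gamma$ has both endpoints in one of them. Comparing
presentations gives
\[
 G=G_{V\setminus\{v\}}*_{G_{N(v)}}G_{N^*(v)}.
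\]
Let $T_v$ be the Bass--Serre tree of this amalgam \cite[\S I.4.1]{Serre1980}.
The group $G$ acts on $T_v$ without inversions. The vertex stabilizers are the
conjugates of $G_{V\setminus\{v\}}$ and of $G_{N^*(v)}$, and the edge
stabilizers are the conjugates of $G_{N(v)}$.

The next lemma is all that the proof of Theorem~\ref{thm:intro-ah} uses about
graph products.

\begin{lemma}\label{lem:trees}
Let $Q\leq G$ and $v\in V$.
\begin{enumerate}[(1)]
\item If $Q$ is parabolically full, then it fixes no vertex of $T_v$.
\item If $Q$ fixes an edge of $T_v$ and $w\in V\setminus N(v)$, then $Q$ fixes
a vertex of $T_w$.
\item If $A\subseteq V$ is finite and $Q$ fixes an edge of $T_a$ for each
$a\in A$, then $Q$ is conjugate into $G_{\link(A)}$. In particular, $Q=1$ if
$A$ is a star base.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) holds because vertex stabilizers are proper parabolic subgroups, and
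(2) holds because $G_{N(v)}\leq G_{V\setminus\{w\}}$.

For (3), by induction on $|A|$ it suffices to show that if $Q$ is conjugate
into $G_S$ and into $G_U$, then it is conjugate into $G_{S\cap U}$. After
conjugating, we may assume that $Q\leq G_S\cap xG_Ux^{-1}$ for some $x\in G$.
Then
\[
 Q=\rho_S(Q)\leq\rho_S(x)\,G_{S\cap U}\,\rho_S(x)^{-1}.\qedhere
\]
\end{proof}

\subsection{Axes in trees}

All actions on trees are simplicial and without inversions. A \emph{segment}
is a geodesic between two distinct vertices, and $\PStab_H(I)$ is the pointwise
stabilizer of $I$ in $H$. An element acting on a tree either fixes a vertex or
is \emph{loxodromic}, meaning that it acts as a non-trivial translation on a
line, its \emph{axis} \cite[\S I.6.4]{Serre1980}. We recognize loxodromic
elements by the following standard test.

\begin{observation}\label{obs:order}
If $x,y,fx,fy$ are distinct vertices lying in this order on a geodesic, then
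$f$ is loxodromic and its axis contains $[x,y]$. Indeed,
$[fx,f^2x]=f[x,fx]$ begins with $[fx,fy]$, so it continues $[x,fx]$ without
backtracking. Hence $\bigcup_{j\in\Z}f^j[x,fx]$ is a line translated by $f$.
\end{observation}

\subsection{Acylindrical hyperbolicity}

A group is \emph{acylindrically hyperbolic} if it has a non-elementary
acylindrical action on a hyperbolic space \cite{Osin2016}. For a group $H$
acting on a hyperbolic space $X$, a loxodromic element $g\in H$ is \emph{WPD}
if for all $x\in X$ and $\varepsilon\geq0$ there is $m\geq1$ such that only
finitely many elements of $H$ move both $x$ and $g^mx$ by at most
$\varepsilon$. We quote two results of Osin; the second is needed only for
Theorem~\ref{thm:intro-vf}.

\begin{fact}\label{fact:osin}
\leavevmode
\begin{enumerate}[(1)]
\item A group acting on a hyperbolic space with a loxodromic WPD element is
virtually cyclic or acylindrically hyperbolic \cite[Theorem~1.2]{Osin2016}.
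\item Every acylindrically hyperbolic group contains an element with virtually
cyclic centralizer \cite[Theorem~1.1 and Corollary~6.9]{Osin2016}.
\end{enumerate}
\end{fact}

The following is a special case of \cite[Corollary~4.3]{MO2015}. We include
its short proof.

\begin{lemma}\label{lem:wpd}
Let $H$ act on a tree, and let $g\in H$ be loxodromic. If the axis of $g$
contains a segment $I$ with $\PStab_H(I)=1$, then $g$ is WPD.
\end{lemma}

\begin{proof}
Fix $x$ and $\varepsilon$, and put $y=g^mx$. For large $m$, the geodesic
$[x,y]$ contains a translate $J=g^jI$ at distance greater than $\varepsilon$
from $x$ and from $y$. Suppose that $k\in H$ moves $x$ and $y$ by at most
$\varepsilon$. Then
\[
 kJ\subseteq[kx,ky]\subseteq[kx,x]\cup[x,y]\cup[y,ky].
\]
As $kJ$ is at distance greater than $\varepsilon$ from $kx$ and from $ky$, it
lies in $[x,y]$. This leaves finitely many possibilities for $k|_J$, and $k|_J$
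determines $k$ because $\PStab_H(J)=1$.
\end{proof}

\section{Acylindrical hyperbolicity of subgroups of graph products}
\label{sec:ah}

We begin with two lemmas about an arbitrary group $H$ acting on a tree $T$.
The first is a form of the classical fact that two elliptic elements with
disjoint fixed sets have a loxodromic product; see
\cite[\S I.6.5]{Serre1980}.

\begin{lemma}\label{lem:loxodromic}
If $H$ fixes no vertex of $T$ and some $h\in H$ fixes no edge of $T$, then $H$
contains a loxodromic element.
\end{lemma}

\begin{proof}
We may assume that $h$ fixes a vertex $x$. Choose $k\in H$ with $y=kx\neq x$,
and put $h'=khk^{-1}$. Then $h'$ fixes $y$, and neither $h^{-1}$ nor $h'$ fixes
an edge of $[x,y]$. Therefore $h^{-1}y,\,x,\,y,\,h'x$ are distinct and lie in
this order on a geodesic. The element $h'h$ sends the first two of these
vertices to the last two, so it is loxodromic by
Observation~\ref{obs:order}.
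\end{proof}

\begin{definition}
A segment of $T$ is \emph{$H$-axial} if it lies on the axis of a loxodromic
element of $H$.
\end{definition}

\begin{lemma}\label{lem:extension}
Let $I$ be an $H$-axial segment and let $K$ be a proper subgroup of $H$. Then
there is $k\in H\setminus K$ such that $I\cup kI$ is contained in an $H$-axial
segment.
\end{lemma}

\begin{proof}
Let $g\in H$ be loxodromic with axis $L\supseteq I$, translating from the end
$g^-$ towards the end $g^+$. If some $k\in H\setminus K$ preserves $L$, then
$I\cup kI\subseteq L$ and we are done. So assume that the setwise stabilizer of
$L$ in $H$ lies in $K$; in particular, $g\in K$.

Pick $t\in H\setminus K$. We cannot have both $tg^+=g^-$ and $t^{-1}g^+=g^-$,
since $t$ would then swap the ends of $L$ and so preserve $L$. Replacing $t$ by
$t^{-1}$ if necessary, we may assume that $tg^+\neq g^-$. The line from $g^-$
to $tg^+$ shares an initial ray with $L$ and a final ray with $tL$. Write
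$I=[x,y]$, with $x$ before $y$ in the direction of translation of $g$. For
large $n$, the vertices
\[
 g^{-n}x,\quad g^{-n}y,\quad tg^nx,\quad tg^ny
\]
are distinct and lie in this order on that line. Put $k=g^ntg^n$; it is not in
$K$, because $g\in K$ and $t\notin K$. Applying $g^n$ to the four vertices
gives $x,y,kx,ky$. By Observation~\ref{obs:order}, $k$ is loxodromic and its
axis contains $I$, and hence also $kI$.
\end{proof}

We now return to $G=\Gamma\cG$ and prove Theorem~\ref{thm:intro-ah}.

\begin{theorem}\label{thm:main}
Let $A$ be a finite star base of $\Gamma$, and let $H\leq G$ be parabolically
full. Then, for some $a\in A$, the tree $T_a$ contains an $H$-axial segment $I$
with $\PStab_G(I)=1$. Consequently, $H$ is virtually cyclic or acylindrically
hyperbolic.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:trees}(1), $H$ fixes no vertex in any of the trees $T_v$. In
particular there is $h\in H\setminus\{1\}$. By Lemma~\ref{lem:trees}(3), there
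is $a\in A$ such that $h$ fixes no edge of $T_a$. By
Lemma~\ref{lem:loxodromic}, some element of $H$ is loxodromic on $T_a$.

Since $\Gamma^{\mathrm c}$ is connected, it contains a walk
$a=v_0,v_1,\dots,v_n$ passing through every vertex of $A$. We construct
$H$-axial segments $I_0\subseteq I_1\subseteq\dots\subseteq I_n$, all in $T_a$,
such that
\[
 P_i:=\PStab_G(I_i)\ \text{ fixes an edge of }T_{v_i}\qquad(0\leq i\leq n).
\]
For $I_0$, take an edge on the axis of a loxodromic element of $H$.

Suppose that $I_i$ has been constructed, with $i<n$. As
$v_{i+1}\notin N(v_i)$, Lemma~\ref{lem:trees}(2) gives a vertex $z$ of
$T_{v_{i+1}}$ fixed by $P_i$. The stabilizer $K$ of $z$ in $H$ is a proper
subgroup of $H$. Lemma~\ref{lem:extension}, applied in $T_a$, gives $k\in H$
with $kz\neq z$ and an $H$-axial segment $I_{i+1}\supseteq I_i\cup kI_i$. Now
\[
 P_{i+1}\leq P_i\cap kP_ik^{-1},
\]
so $P_{i+1}$ fixes the distinct vertices $z$ and $kz$ of $T_{v_{i+1}}$, and
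therefore every edge between them. This completes the construction.

The group $P_n$ is contained in each $P_i$, so it fixes an edge of $T_b$ for
every $b\in A$. By Lemma~\ref{lem:trees}(3), $P_n=1$, and we take $I=I_n$. The
last assertion follows from Lemma~\ref{lem:wpd} and
Fact~\ref{fact:osin}(1).
\end{proof}

\begin{remark}
The last assertion of Theorem~\ref{thm:main} holds under a weaker hypothesis on
the finite set $A$: it is enough that $H$ meet every conjugate of
$G_{\link(A)}$ trivially. The proof is the same, with
Lemma~\ref{lem:trees}(3) applied to $\langle h\rangle$ and to $H\cap P_n$. This
covers the example in \cite[Remark~3.9]{PR2026}, where $\Gamma$ has no finite
star base. There $\rho_{\{0\}}$ is injective on $H$, so one can take $A=\{0\}$.
\end{remark}

We finish with vertex-full subgroups. As in \cite{PR2026}, the necessity of a
finite star base is detected by centralizers, and the virtually cyclic case by
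free products.

\begin{proof}[Proof of Theorem~\ref{thm:intro-vf}]
If $v\notin S$, then $\rho_{\{v\}}$ kills every conjugate of $G_S$, but it does
not kill $H\cap G_v$. Hence $H$ is parabolically full, and
Theorem~\ref{thm:main} applies whenever $\Gamma$ has a finite star base.

Conversely, let $H$ be virtually cyclic or acylindrically hyperbolic. Then
$C_H(g)$ is finitely generated for some $g\in H$: take $g=1$ in the first case,
and use Fact~\ref{fact:osin}(2) in the second. Thus $g\in C_H(g)\leq G_B$ for
some finite $B\subseteq V$. A vertex $v\in\link(B)$ would satisfy $v\notin B$
and $1\neq H\cap G_v\leq C_H(g)\leq G_B$, which is impossible. So
$\link(B)=\varnothing$, that is, $\bigcap_{b\in B}N^*(b)\subseteq B$. For each
$b\in B$ choose $b'\notin N^*(b)$. Then $b\notin N^*(b')$, and so
$B\cup\{b':b\in B\}$ is a finite star base.

Finally, let $H$ be virtually cyclic. Fix $v\in V$ and put
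$S=V\setminus N^*(v)$, which is non-empty. Since $G_{S\cup\{v\}}=G_v*G_S$, the
group $H$ contains $(H\cap G_v)*(H\cap G_S)$. A free product of two non-trivial
groups contains a non-abelian free group unless both have order two. Hence
$|H\cap G_v|=|H\cap G_S|=2$, and vertex-fullness forces $|S|=1$. So every
vertex of the connected graph $\Gamma^{\mathrm c}$ has degree one, and $|V|=2$.
\end{proof}

\end{document}
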